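\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem,tabularx}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof for Grushin-type equations]
{A short proof of observability and stabilizability for Grushin-type
parabolic equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Wang and Yu recently proved three theorems on the control of
$$
\partial_tu-\Delta_xu-|x|^{2\gamma}\Delta_yu=\1_Eh,
\qquad (x,y)\in\R^n\times\R^m,\quad\gamma>0,
$$
from product sets $E$. We give a short proof of all three. It uses no Carleman
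estimate, no Logunov--Malinnikova theorem and no previously known spectral
inequality. Two of the statements come out stronger.

(i) Stabilizability for $\gamma>0$, and null controllability for $0<\gamma<1$,
are equivalent to one thickness condition. The set $E$ need not be a product.

(ii) For $\gamma=1$ and $E=E_1\times\R^m$ with $E_1$ thick, null controllability
holds exactly when $T>a^2/(2n)$, where $a$ is the essential distance from $E_1$
to the origin.

(iii) For $\gamma>1$, $n=1$ and the same sets, the density condition known to be
necessary for null controllability in some time is also sufficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and Motivation}
Let $n,m\ge1$, $d=n+m$ and $\gamma>0$. This paper concerns the system
\begin{equation}\label{sys}
\partial_tu+Au=\1_Eh,\qquad u(0)=u_0\in L^2(\R^d),\qquad
A=-\Delta_x-|x|^{2\gamma}\Delta_y,
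\end{equation}
where $E\subset\R^n_x\times\R^m_y$ is measurable. We write $\|\cdot\|$ for the
$L^2$ norm on the whole space and $\|\cdot\|_\omega$ for the $L^2$ norm on a
subset $\omega$.

\begin{enumerate}[label=\textbf{(D$_{\arabic*}$)},leftmargin=2.6em,itemsep=0.4em]
\item \textbf{Null controllability.}
This holds in time $T>0$ when each $u_0$ can be steered to $u(T)=0$ by some
$h\in L^2((0,T)\times\R^d)$. By duality, it is the same as the
\emph{observability inequality}
\begin{equation}\label{obs}
\|e^{-TA}g\|^2\le C_{\rm obs}\int_0^T\|e^{-tA}g\|_E^2\,dt,\qquad g\in L^2(\R^d).
\end{equation}
\item \textbf{Minimal observable time.}
The infimum of such $T$ is $T_{\min}(E)\in[0,\infty]$.
\item \textbf{Stabilizability.}
A bounded operator $K$ stabilizes \eqref{sys} at rate $\lambda>0$ when
$\|e^{-t(A+\1_EK)}\|\le Me^{-\lambda t}$ for some $M$ and all $t\ge0$. The system
is \emph{exponentially stabilizable} if some rate can be achieved, and
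\emph{completely stabilizable} if every rate can.
\end{enumerate}

For the heat equation on $\R^n$, thickness of the control set characterizes both
null controllability \cite{EV18,WWZZ19} and stabilizability \cite{HWW21}. For the
Grushin equation, the three regimes $\gamma<1$, $\gamma=1$ and $\gamma>1$ were
discovered on a rectangle by Beauchard, Cannarsa and Guglielmi \cite{BCG14}.
Minimal times for $\gamma=1$ in bounded domains were computed in
\cite{BMM15,ABM21,DT26}. In unbounded domains, Alphonse and Seelmann
\cite{AS24,AS25} treated thick sets for integer $\gamma$ and periodic $y$, and
Jaming and Wang \cite{JW25} treated strips over equidistributed sets.

The closest work is that of Huang, Wang and Yu \cite{HWY26}, whose Theorems 1.1,
1.2 and 1.4 deal with \eqref{sys} for measurable product sets. Their proofs rest
on the propagation of smallness of Logunov and Malinnikova \cite{LM18}, in the
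form given by Zhu \cite{Zhu26}, and on spectral or observability inequalities
from \cite{Kov01,AS24,JW25,MZ25}. Our aim is to prove these three theorems
without those results. No result of \cite{HWY26} is used.

\subsection{Main Theorems}
The statements involve the following notions. The last two come from \cite{HWY26}.

\begin{enumerate}[label=\textbf{(D$_{\arabic*}$)},start=4,leftmargin=2.6em,itemsep=0.4em]
\item \textbf{Thickness.}
A subset of a Euclidean space is \emph{thick} if it fills at least a fixed
positive proportion of every cube of some fixed size. For $z=(x_0,y_0)$ and
$L>0$, let
$$
Q_L(z)=\bigl\{(x,y):\ |x-x_0|_\infty\le L,\ \
|y-y_0|_\infty\le L(L+|x_0|)^\gamma\bigr\}.
$$
We call $E\subset\R^d$ \emph{$\gamma$-thick} if there are $L,\delta>0$ such that
\begin{equation}\label{thick}
|E\cap Q_L(z)|\ge\delta|Q_L(z)|\qquad\text{for all }z\in\R^d.
\end{equation}
\item \textbf{Essential distance.}
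For $E_1\subset\R^n$, let
$a_{\rm ess}(E_1)=\operatorname{ess\,inf}_{x\in E_1}|x|$.
\item \textbf{Density defect.}
For $E_1\subset\R$ and $s>0$, define $D(s)\in[0,\infty]$ by
$|E_1\cap(-s,s)|=2se^{-D(s)}$.
\end{enumerate}

\subsubsection{Stabilizability, and null controllability for $0<\gamma<1$}

\begin{theorem}\label{thm:weak}
For $\gamma>0$ and measurable $E\subset\R^d$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E$ is $\gamma$-thick;
\item \eqref{sys} is completely stabilizable;
\item \eqref{sys} is exponentially stabilizable.
\end{enumerate}
Null controllability in some time implies (i). If $0<\gamma<1$, then (i) implies
null controllability in every time $T>0$.
\end{theorem}

\begin{enumerate}[label={$\boldsymbol{(a_{\arabic*})}$},leftmargin=2.6em,itemsep=0.4em]
\item A product $E_1\times E_2$ is $\gamma$-thick if and only if both factors are
thick, so Theorem~\ref{thm:weak} contains \cite[Theorem 1.1]{HWY26}. Indeed, a
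thick set fills a fixed proportion of all sufficiently large cubes, which gives
\eqref{thick} for large $L$. Conversely, \eqref{thick} forces each factor to fill
a proportion at least $\delta$ of the corresponding factor of $Q_L(z)$. Thus
$E_1$ is thick, and the choice $x_0=0$ shows that $E_2$ is thick.
\item The boxes $Q_L(z)$ play the role of balls for the metric attached to $A$.
Working with them lets us treat $x$ and $y$ in one step. For thickness with
respect to a Riemannian metric, see \cite{DLR26}.
\end{enumerate}

\subsubsection{Critical degeneracy: $\gamma=1$}
The next statement is \cite[Theorem 1.2]{HWY26}.

\begin{theorem}\label{thm:crit}
Suppose that $\gamma=1$ and $E=E_1\times\R^m$ with $E_1\subset\R^n$ thick, and put
$a=a_{\rm ess}(E_1)$. The times $T>0$ in which \eqref{sys} is null controllable
are exactly those with $T>a^2/(2n)$. In particular $T_{\min}(E)=a^2/(2n)$.
\end{theorem}

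\subsubsection{Strong degeneracy: $\gamma>1$}

\begin{theorem}\label{thm:strong}
Suppose that $n=1$, $\gamma>1$ and $E=E_1\times\R^m$ with $E_1\subset\R$ thick. Put
$$
q=\frac{2(\gamma+1)}{\gamma-1},\qquad
\ell=\limsup_{s\downarrow0}s^qD(s)\in[0,\infty].
$$
There are $c_\gamma,C_\gamma>0$, depending only on $\gamma$, such that for every
$T>0$:
\begin{enumerate}[label=(\roman*)]
\item if \eqref{sys} is null controllable in time $T$, then
$\ell\le C_\gamma T^{q/2}$;
\item if $\ell<c_\gamma T^{q/2}$, then \eqref{sys} is null controllable in time $T$.
\end{enumerate}
\end{theorem}

\begin{enumerate}[label={$\boldsymbol{(b_{\arabic*})}$},leftmargin=2.6em,itemsep=0.4em]
\item This contains the four assertions of \cite[Theorem 1.4]{HWY26}. If
$a_{\rm ess}(E_1)>0$, then $\ell=\infty$ and null controllability fails in every
time, which is their (i). If $\limsup_{s\downarrow0}s^2D(s)<\infty$, then $\ell=0$
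because $q>2$, and null controllability holds in every time. This gives their
(ii)(a) and removes the waiting time from their (ii)(b). Their (ii)(c) is our (i).
\item The gap between the powers $2$ and $q$ in \cite{HWY26} is thereby closed:
$T_{\min}(E)$ is comparable to $\ell^{2/q}$, with constants depending only on
$\gamma$.
\item We do not reprove \cite[Proposition 1.3]{HWY26}, on sets with a gap in the
$y$ direction. None of the three theorems depends on it.
\end{enumerate}

\subsection{Outline of the Proof}

\par\medskip\noindent\textbf{The spectral inequality.}
Let $g$ have spectrum in $[0,\lambda]$. We first bound from below the mass of $g$
in $\{|x|>R\}$, for any given $R$. This is one logarithmic convexity computation
with a global weight, so it needs no cutoff. The weight is even, so its gradient
vanishes at $x=0$ and cancels the singularity of $\nabla|x|^{2\gamma}$. In
$\{|x|>R\}$, rescaling a box $Q_L(z)$ to a cube makes $A$ uniformly elliptic with
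uniformly analytic coefficients. There $g$ is close to its Taylor polynomial, and
the Remez inequality passes from the box to $E$.

\par\medskip\noindent\textbf{Stabilization, and the range $0<\gamma\le1$.}
The spectral inequality gives an explicit feedback, and a bump function shows
that thickness is necessary. One short form of the Lebeau--Robbiano iteration
serves both $\gamma<1$ and $\gamma=1$.

\par\medskip\noindent\textbf{The range $\gamma>1$.}
Here the time variable alone separates the eigenmodes. We therefore need lower
bounds on $E_1$ only for single eigenfunctions, and these follow from their
ordinary differential equation.

\medskip
The table compares the inputs of the two proofs.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\linewidth}{|>{\raggedright\arraybackslash}p{0.23\linewidth}
|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}p{0.27\linewidth}|}
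\hline
Step & In \cite{HWY26} & Here\\ \hline
Infinity and $x=0$ & Weighted decay, eigenvalue counting, \cite{JW25}; four cases
& Lemma~\ref{lem:ext}\\ \hline
Measurable sets & \cite{LM18,Zhu26} in $x$, \cite{Kov01} in $y$
& Taylor and Remez\\ \hline
Necessity of thickness & Weak observability, resolvent limit, \cite{HWW21}
& One test function\\ \hline
Cost for $\gamma=1$ & \cite{AS24} & Theorem~\ref{thm:spec} again\\ \hline
Small sets, $\gamma>1$ & \cite{MZ25} & Moment method\\ \hline
\end{tabularx}
\end{center}

\medskip
Besides textbook facts on semigroups, elliptic equations and Schr\"odinger
operators, we quote two classical inequalities: \eqref{remez} for polynomials
and, for Theorem~\ref{thm:strong} only, \eqref{muntz} for sums of real
exponentials. Section~\ref{sec2} contains the spectral inequality, and
Sections~\ref{sec3}--\ref{sec5} contain the proofs of the three theorems. The
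letters $C,c$ denote positive constants that may change from line to line.

\section{Uniform spectral inequality}\label{sec2}

\subsection{Fourier decomposition and scaling}
For $\mu>0$, let $H_\mu=-\Delta+\mu^2|x|^{2\gamma}$ on $L^2(\R^n)$. If $\hat g$
denotes the unitary Fourier transform in $y$, then $A$ is the self-adjoint
operator that acts on $\hat g(\cdot,\eta)$ as $H_{|\eta|}$. The unitary dilations
$\cM_\sigma\phi=\sigma^{n/(2+2\gamma)}\phi(\sigma^{1/(1+\gamma)}\,\cdot)$ satisfy
\begin{equation}\label{scal}
H_{\sigma\mu}\cM_\sigma=\sigma^{2/(1+\gamma)}\cM_\sigma H_\mu .
\end{equation}
It is standard \cite{Ag82,BS91} that $H_1$ has an orthonormal basis of real
eigenfunctions $\varphi_j\in H^2(\R^n)$, with eigenvalues
$0<\nu_1\le\nu_2\le\cdots\to\infty$, and that for some $C_j,c_j>0$
\begin{equation}\label{decay}
|\varphi_j(x)|+|\nabla\varphi_j(x)|\le C_j\exp(-c_j|x|^{1+\gamma}).
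\end{equation}

For a self-adjoint $H\ge0$, let $\cE_\lambda(H)$ be its spectral subspace for
$[0,\lambda]$. Let $\cE_{\lambda,\mu}$ consist of those $g\in\cE_\lambda(A)$ with
$\hat g(\cdot,\eta)=0$ for $|\eta|>\mu$. By \eqref{scal},
\begin{equation}\label{freq}
\cE_\lambda(A)=\cE_{\lambda,\mu}\qquad\text{for }\mu=(\lambda/\nu_1)^{(1+\gamma)/2}.
\end{equation}
For strips we use the usual reduction to the operators $H_\mu$, as in \cite{BCG14}.

\begin{lemma}\label{lem:fiber}
Let $E=E_1\times\R^m$.
\begin{enumerate}[label=(\alph*)]
\item Inequality \eqref{obs} holds if and only if, for all $\mu>0$,
\begin{equation}\label{obsmu}
\|e^{-TH_\mu}\phi\|^2\le C_{\rm obs}\int_0^T\|e^{-tH_\mu}\phi\|_{E_1}^2\,dt,
\qquad\phi\in L^2(\R^n).
\end{equation}
\item If $\|g\|\le\Gamma\|g\|_E$ on $\cE_{\lambda,\mu}$, then
$\|\phi\|\le\Gamma\|\phi\|_{E_1}$ on $\cE_\lambda(H_\mu)$.
\end{enumerate}
\end{lemma}

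\begin{proof}
Plancherel's theorem leads from \eqref{obsmu} to \eqref{obs}. For the other two
claims, let $S_\eps=\{\mu-\eps<|\eta|<\mu\}$ and
$\hat g_\eps(\cdot,\eta)=|S_\eps|^{-1/2}\1_{S_\eps}(\eta)\cM_{|\eta|/\mu}\phi$.
By \eqref{scal}, $g_\eps\in\cE_{\lambda,\mu}$ if $\phi\in\cE_\lambda(H_\mu)$.
By \eqref{scal} and the strong continuity of $\cM_\sigma$,
$\|e^{-tA}g_\eps\|_{\omega\times\R^m}\to\|e^{-tH_\mu}\phi\|_\omega$ boundedly as
$\eps\to0$, for all $t\ge0$ and measurable $\omega\subset\R^n$. Apply the
hypothesis to $g_\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Exterior mass and propagation of smallness}
From now on, put
$$
\theta=\min\{1,2\gamma\},\qquad
\Theta=\Theta(\lambda,\mu)=1+\sqrt\lambda+\mu^{2/(1+\theta)}.
$$

\subsubsection{Mass away from the degeneracy}
We use Poon's parabolic frequency function \cite{Po96} together with Hamilton's
inequality $\nabla^2\log G\ge-1/(2t)$ for positive solutions of the heat equation
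\cite{Ha93}. Deducing a spectral inequality by comparing three times is an idea
of Bardos and Phung \cite{BP17,Ph18}. In place of their Gaussian weight we take
the heat flow of the indicator function of an exterior domain.

\begin{lemma}\label{lem:ext}
For each $R>0$ there is $C=C(n,\gamma,R)$ such that
$$
\|\phi\|\le e^{C\Theta}\|\phi\|_{\{|x|>R\}}
\qquad\text{for all }\lambda,\mu>0,\ \phi\in\cE_\lambda(H_\mu).
$$
\end{lemma}

\begin{proof}
We may take $\phi$ real with $\|\phi\|=1$. Write $V=\mu^2|x|^{2\gamma}$.

\emph{Step 1. The weight.} For $0<t\le1$, let
$$
G(t,x)=(4\pi t)^{-n/2}\int_{|\xi|>R+1}e^{-|x-\xi|^2/4t}\,d\xi,\qquad\psi=\log G.
$$
The domain of integration contains a unit ball centered within distance $R+2$ of
$x$, and it is at distance at least $1$ from $x$ if $|x|\le R$. Hence, for some
$C_0\ge1$,
\begin{equation}\label{G}
e^{-C_0/t}\le G\le1\ \text{ on }\R^n,\qquad
G\le2^{n/2}e^{-1/(8t)}\ \text{ for }|x|\le R.
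\end{equation}
Let $\mathbb E$ and $\operatorname{Cov}$ refer to the probability measure on
$\{|\xi|>R+1\}$ with density proportional to $e^{-|x-\xi|^2/4t}$. Then
$$
\nabla\psi=\frac{\mathbb E(\xi-x)}{2t},\qquad
\nabla^2\psi=-\frac{\rm Id}{2t}+\frac{\operatorname{Cov}(\xi)}{4t^2}
\ge-\frac{\rm Id}{2t}.
$$
Jensen's inequality gives $\exp(\mathbb E|\xi-x|^2/8t)\le2^{n/2}/G$, so
$\mathbb E|\xi-x|^2\le C$ by \eqref{G}. Thus $|\nabla\psi|\le C/t$ and
$|\nabla^2\psi|\le C/t^2$. Since $\nabla\psi(t,0)=0$ by symmetry,
$$
t|\nabla\psi|\le C_1\min\{1,|x|/t\}\le C_1(|x|/t)^{1-\theta}.
$$
Now $|\nabla V|=2\gamma V/|x|$. So $t|\nabla\psi||\nabla V|$ is at most $V$ for
$|x|\ge2\gamma C_1$, and at most $C\mu^2|x|^{2\gamma-\theta}t^{\theta-1}$ for all
$x\ne0$. As $\theta\le2\gamma$, we obtain
\begin{equation}\label{V}
t\,\nabla\psi\cdot\nabla V\le V+C\mu^2t^{\theta-1}.
\end{equation}

\emph{Step 2. Convexity.} Let $0<h<1$. For $h\le t\le1$, set
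$$
u(t)=e^{(t-h)H_\mu}\phi,\qquad I(t)=\int u^2G,\qquad
J(t)=\int(|\nabla u|^2+Vu^2)G,
$$
and let $X=\partial_t-\nabla\psi\cdot\nabla$. Since $G_t=\Delta G$ and
$u_t=H_\mu u$,
\begin{equation}\label{X}
\frac d{dt}\int wG=\int(Xw)G,\qquad
Xu=-G^{-1}\operatorname{div}(G\nabla u)+Vu .
\end{equation}
We use this with $w=u^2$ and $w=|\nabla u|^2+Vu^2$. The integrations by parts are
justified because $u$ is a finite sum of eigenfunctions, which lie in $H^2$ and
obey \eqref{decay}, while $V\in W^{1,1}_{\rm loc}$ and $G,\nabla\psi,\nabla^2\psi$
are bounded. First,
$$
I'=2\int u(Xu)G=2J,\qquad\text{so that}\qquad J^2\le I\int(Xu)^2G.
$$
Next, $X\nabla u=\nabla Xu+(\nabla^2\psi)\nabla u$. Hence \eqref{X} and Step 1 give
\begin{align*}
J'&=\int\Bigl(2(Xu)^2+2\nabla^2\psi(\nabla u,\nabla u)
-(\nabla\psi\cdot\nabla V)u^2\Bigr)G\\
&\ge\frac{2J^2}{I}-\frac Jt-C\mu^2t^{\theta-2}I .
\end{align*}
This says that $(tJ/I)'\ge-C\mu^2t^{\theta-1}$. Therefore
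$\log I+2C\theta^{-2}\mu^2t^\theta$ is a convex function of $\log t$.

\emph{Step 3. Three times.} Let $\kappa=32C_0$ and suppose $\kappa^2h\le1$. By
convexity,
$$
I(\kappa h)^2\le e^{C\mu^2h^\theta}I(h)I(\kappa^2h).
$$
Since $u(h)=\phi$ and $1\le\|u(t)\|\le e^{\lambda t}$, the bounds \eqref{G} turn
this into
$$
e^{-1/(16h)}\le e^{C(\mu^2h^\theta+\lambda h)}
\Bigl(\|\phi\|^2_{\{|x|>R\}}+2^{n/2}e^{-1/(8h)}\Bigr).
$$
Take $1/h=N\Theta$ with $N\ge\kappa^2$, so that
$\mu^2h^\theta+\lambda h\le2/(Nh)$. If $N=N(n,\gamma,R)$ is large, the first factor
on the right is at most $e^{1/(32h)}$, and
\[
\|\phi\|^2_{\{|x|>R\}}\ge e^{-1/(8h)}\bigl(e^{1/(32h)}-2^{n/2}\bigr)
\ge e^{-N\Theta/8}.\qedhere
\]
\end{proof}

\subsubsection{Propagation of smallness}
Adding a variable to obtain an elliptic equation is a standard device
\cite{JL99}. So is the use of analyticity to reach measurable sets
\cite{Kov01,AE13}. We apply both to $A$ itself, without a Fourier transform.

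We need the Remez inequality of Brudnyi and Ganzburg \cite{BG73}. If
$Q\subset\R^d$ is a cube, $F\subset Q$ has positive measure, and $P$ is a
polynomial of degree at most $k$, then
\begin{equation}\label{remez}
\sup_Q|P|\le\bigl(4d\,|Q|/|F|\bigr)^k\sup_F|P|.
\end{equation}
(For complex $P$, apply the real case to $\operatorname{Re}(e^{i\alpha}P)$,
$\alpha\in\R$.) We also need interior analyticity \cite{MN57}. We recall its
classical proof, since the uniformity of the constant matters. Here $B_r$ is the
ball of radius $r$ about $0$ in $\R_s\times\R^n_x\times\R^m_y$.

\begin{lemma}\label{lem:an}
Let $W$ be a smooth solution of $W_{ss}+\Delta_xW+v(x)\Delta_yW=0$ in $B_1$, where
$v\ge1/C_0$ and $|\partial^\beta v|\le C_0^{|\beta|+1}|\beta|!$ for all $\beta$.
Then there is $C_1=C_1(d,C_0)\ge1$ such that
$\sup_{B_{1/2}}|\partial^\alpha W|\le C_1^{|\alpha|+1}|\alpha|!\,\|W\|_{B_1}$ for
all $\alpha$.
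\end{lemma}

\begin{proof}
Fix $k\ge1$. For $0\le j\le k$, let
$M_j=\max_{|\alpha|=j}\|\partial^\alpha W\|_{B_{1-j/(4k)}}$. If $|\alpha|=j<k$, then
$\partial^\alpha W$ solves the same equation with right-hand side
$$
-\operatorname{div}_y\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\partial^\beta v\,\nabla_y\partial^{\alpha-\beta}W .
$$
Since $\sum_{|\beta|=i}\binom\alpha\beta i!\le k^i$, Caccioppoli's inequality gives
$M_{j+1}\le C\sum_{i=1}^{j+1}(C_0k)^iM_{j+1-i}$. By induction,
$M_j\le((1+C)C_0k)^jM_0$. Thus the derivatives of order $k$ have norm at most
$C^kk!\,\|W\|_{B_1}$ in $L^2(B_{3/4})$. The Sobolev embedding completes the proof.
\end{proof}

\begin{lemma}\label{lem:prop}
If $E$ is $\gamma$-thick, there are $R,C>0$ such that for all $\lambda>0$, all
$g\in\cE_\lambda(A)$ and all integers $k\ge1$,
$$
\|g\|_{\{|x|>R\}}\le C^k\|g\|_E+e^{C(1+\sqrt\lambda)-k}\|g\|.
$$
\end{lemma}

\begin{proof}
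The function $U(s)=\cosh(s\sqrt A)g$ satisfies $U_{ss}=AU$, $U(0)=g$ and
$\|U(s)\|\le e^{|s|\sqrt\lambda}\|g\|$. By ellipticity it is smooth where $x\ne0$.

\emph{Step 1. Rescaling.} Take $L,\delta$ from \eqref{thick}, and let $\kappa\ge1$.
Consider a box $Q=Q_L(x_0,y_0)$ with $|x_0|\ge2\kappa L$, and set
$$
W(s,x,y)=U\bigl(\kappa Ls,\ x_0+\kappa Lx,\ y_0+\kappa L(L+|x_0|)^\gamma y\bigr).
$$
Then $W$ solves the equation of Lemma~\ref{lem:an} with
$$
v(x)=|\xi(x)|^{2\gamma},\qquad\xi(x)=\frac{x_0+\kappa Lx}{L+|x_0|}.
$$
The affine map $\xi$ is a contraction. It sends $\{|x|\le1\}$ into the annulus
$\{1/3\le|\xi|\le3/2\}$, on which $|\xi|^{2\gamma}$ is analytic and positive. So
Lemma~\ref{lem:an} applies with $C_1$ depending only on $d$ and $\gamma$, and in
particular not on $\kappa$. We now fix
$$
b=8d/\delta,\qquad\kappa=e\,b\,d\,C_1 .
$$

\emph{Step 2. One box.} In the new variables $g$ becomes $w=W(0,\cdot)$, the box
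$Q$ becomes $Q'=[-1/\kappa,1/\kappa]^d$, and $E\cap Q$ becomes a set $E'$ with
$|E'|\ge\delta|Q'|$. Note that $\{0\}\times Q'\subset B_{1/2}$. The Taylor
polynomial $P$ of $w$ at $0$ of degree $k-1$ satisfies
$$
\sup_{Q'}|w-P|\le C_1(C_1d/\kappa)^k\|W\|_{B_1}=C_1(eb)^{-k}\|W\|_{B_1}.
$$
By Chebyshev's inequality, $|w|^2\le2\|w\|_{E'}^2/|E'|$ on a set $F\subset E'$ with
$|F|\ge|E'|/2$. Applying \eqref{remez} to $P$, we get
$$
\sup_{Q'}|w|\le b^k(2/|E'|)^{1/2}\|w\|_{E'}+2C_1e^{-k}\|W\|_{B_1}.
$$
Let $\kappa Q$ be the dilate of $Q$ about its center. In the original variables,
\begin{equation}\label{box}
\|g\|_Q^2\le Cb^{2k}\|g\|_{E\cap Q}^2
+Ce^{-2k}\int_{-\kappa L}^{\kappa L}\|U(s)\|_{\kappa Q}^2\,ds,
\end{equation}
where $C$ does not depend on $Q$ or $k$.

\emph{Step 3. Summation.} The boxes with $x_0\in2L\Z^n$ and
$y_0\in2L(L+|x_0|)^\gamma\Z^m$ tile $\R^d$. Each point lies in at most
$(\kappa+1)^d$ of their dilates, as one sees by counting first the $x_0$ and then
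the $y_0$. The boxes with $|x_0|\ge2\kappa L$ cover $\{|x|>R\}$ for
$R=(2\kappa+\sqrt n)L$. Summing \eqref{box} over them proves the lemma.
\end{proof}

\subsection{Uniform spectral inequality for $A$}

\begin{theorem}\label{thm:spec}
If $E$ is $\gamma$-thick, there is $C>0$ such that for all $\lambda,\mu>0$,
\begin{equation}\label{spec}
\|g\|\le e^{C\Theta(\lambda,\mu)}\|g\|_E,\qquad g\in\cE_{\lambda,\mu}.
\end{equation}
In particular, with $\zeta=(1+\gamma)/(1+\theta)$,
\begin{equation}\label{specA}
\|g\|\le e^{C(1+\lambda^\zeta)}\|g\|_E,\qquad g\in\cE_\lambda(A).
\end{equation}
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{lem:prop}. Apply Lemma~\ref{lem:ext} to each
$\hat g(\cdot,\eta)$, integrate in $\eta$, and then use Lemma~\ref{lem:prop}:
$$
\|g\|\le e^{C\Theta}\|g\|_{\{|x|>R\}}
\le e^{C\Theta}C^k\|g\|_E+e^{2C\Theta-k}\|g\|.
$$
The choice $k=\lceil2C\Theta\rceil+1$ gives \eqref{spec}. Then \eqref{specA}
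follows from \eqref{freq}, as $\zeta>1/2$.
\end{proof}

Note that $\zeta<1$ exactly when $\gamma<1$. For $\gamma\ge1/2$, the exponent
$\zeta$ is that of \cite[Theorem 2.5]{HWY26} without its loss of $\eps$. For
$\gamma$ near $0$ it is larger than theirs. This affects the resulting bound on
the control cost, but none of the three theorems.

\section{Proof of Theorem \ref{thm:weak}}\label{sec3}

\subsection{Stabilizability}\label{sec3.1}
The implication (ii)$\Rightarrow$(iii) is trivial.

\smallskip\noindent\emph{Proof of (i)$\Rightarrow$(ii).}
We use a spectral projection as feedback; compare \cite{HWW21}. Fix $\lambda>0$.
Let $\Pi$ be the orthogonal projection onto $\cE_\lambda(A)$, let $\Gamma$ be the
constant $e^{C(1+\lambda^\zeta)}$ in \eqref{specA}, and take
$K=2\lambda\Gamma^2\Pi$. For $u(t)=e^{-t(A+\1_EK)}u_0$, the parts $v=\Pi u$ and
$w=u-v$ solve
$$
v'=-Av-2\lambda\Gamma^2\Pi\1_Ev,\qquad w'=-Aw-2\lambda\Gamma^2(1-\Pi)\1_Ev.
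$$
Hence $\frac12\frac d{dt}\|v\|^2\le-2\lambda\Gamma^2\|v\|_E^2\le-2\lambda\|v\|^2$,
and $\|v(t)\|\le e^{-2\lambda t}\|u_0\|$. Since $A\ge\lambda$ on the range of
$1-\Pi$, Duhamel's formula gives
$\|w(t)\|\le(1+2\Gamma^2)e^{-\lambda t}\|u_0\|$. So $K$ stabilizes at rate
$\lambda$.

\smallskip\noindent\emph{Proof of (iii)$\Rightarrow$(i).}
This is the Hautus test at frequency zero. The generator of an exponentially
stable semigroup has a bounded inverse, and so does its adjoint. Thus
$A+K^*\1_E$ has a bounded inverse, and
\begin{equation}\label{hautus}
\|f\|^2\le C\bigl(\|Af\|^2+\|f\|_E^2\bigr),\qquad f\in C_c^\infty(\R^d).
\end{equation}
Fix $0\ne\chi\in C_c^\infty((-1,1)^d)$. For $Q=Q_L(x_0,y_0)$, take
$$
f(x,y)=\chi\Bigl(\frac{x-x_0}L,\ \frac{y-y_0}{L(L+|x_0|)^\gamma}\Bigr).
$$
Then $\|f\|^2=c|Q|$ and $|f|\le C\1_Q$. Since $|x|\le\sqrt n(L+|x_0|)$ on $Q$, we
also have $|Af|\le CL^{-2}\1_Q$. So \eqref{hautus} gives
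$|Q|\le C(L^{-4}|Q|+|E\cap Q|)$, with $C$ independent of $L,x_0,y_0$. For large
$L$ this is \eqref{thick}.

\subsection{Null controllability for $0<\gamma<1$}
Since $\|e^{-tA}f-f\|\le t\|Af\|$, inequality \eqref{obs} implies \eqref{hautus}.
So null controllability in some time implies (i), for every $\gamma>0$.

For the converse we use the method of Lebeau and Robbiano \cite{LR95}, in a
direct form in the spirit of Miller \cite{Mi10}. We keep track of the time it
consumes, for use in Section~\ref{sec4}.

\begin{lemma}\label{lem:LR}
Let $H\ge0$ be self-adjoint on an $L^2$ space, and let $\omega$ be a measurable
set. Suppose that $\|f\|\le\Gamma(\lambda)\|f\|_\omega$ on $\cE_\lambda(H)$ for all
$\lambda>0$, where $\Gamma\ge1$. For $\Lambda>0$, put
$$
\tau_k=\frac{2+\log\Gamma(2^k\Lambda)}{2^{k-1}\Lambda},\qquad
\tau=\sum_{k\ge1}\tau_k.
$$
If $T>\tau$, then for all $g$,
$$
\|e^{-TH}g\|^2\le\frac{4\Gamma(\Lambda)^2}{T-\tau}\int_0^T\|e^{-tH}g\|_\omega^2\,dt.
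$$
\end{lemma}

\begin{proof}
Let $u(t)=e^{-tH}g$ and $\Gamma_k=\Gamma(2^k\Lambda)$. For $t\in(\tau,T)$, put
$t_k=t-\tau_1-\dots-\tau_k$ and $z_k=\|u(t_k)\|/\Gamma_k$, with $t_0=t$. The part
of $u(t_k)$ orthogonal to $\cE_{2^k\Lambda}(H)$ has norm at most
$\exp(-2^k\Lambda\tau_{k+1})\|u(t_{k+1})\|=e^{-2}z_{k+1}$. Applying the hypothesis
to the other part, we find
$$
z_k\le\|u(t_k)\|_\omega+2e^{-2}z_{k+1}\le\|u(t_k)\|_\omega+\tfrac12z_{k+1}.
$$
The $z_k$ are bounded, so
$\|u(T)\|/\Gamma_0\le z_0\le\sum_{k\ge0}2^{-k}\|u(t_k)\|_\omega$. Now take the
$L^2$ norm in $t\in(\tau,T)$.
\end{proof}

Let $\gamma<1$ and assume (i). By \eqref{specA}, the lemma applies to $A$ and $E$
with $\tau\le C(\Lambda^{-1}+\Lambda^{\zeta-1})$. This tends to $0$ as
$\Lambda\to\infty$. Hence \eqref{obs} holds for every $T>0$, and
Theorem~\ref{thm:weak} is proved.

\section{Proof of Theorem \ref{thm:crit}}\label{sec4}

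Two ideas in this section are taken from \cite{HWY26}. One is to treat a fixed
number of Hermite modes by equivalence of norms. The other is to test the
critical time with a Gaussian narrower than the ground state.

\subsection{Reduction to low modes}
In this subsection $\gamma\ge1$ and $E_1$ is thick. Let $\Gamma_\mu(\lambda)$ be
the least $\Gamma\ge1$ such that $\|\phi\|\le\Gamma\|\phi\|_{E_1}$ on
$\cE_\lambda(H_\mu)$. By \eqref{spec} and Lemma~\ref{lem:fiber}(b),
$$
\log\Gamma_\mu(\lambda)\le C(1+\sqrt\lambda+\mu).
$$
Apply Lemma~\ref{lem:LR} to $H_\mu$ with $\Lambda=N(1+\mu)$, $N\ge1$. Then
$\tau\le CN^{-1/2}$, uniformly in $\mu$. So for each $T>0$ there is $N$ such that,
for all $\mu>0$ and all $\phi$,
\begin{equation}\label{low}
\|e^{-TH_\mu}\phi\|^2\le\frac8T\,\Gamma_\mu\bigl(N(1+\mu)\bigr)^2
\int_0^T\|e^{-tH_\mu}\phi\|_{E_1}^2\,dt.
\end{equation}
In particular, \eqref{obsmu} holds uniformly for $\mu$ in any bounded interval.
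To prove null controllability, it is therefore enough to prove \eqref{obsmu}
uniformly for large $\mu$.

\subsection{Necessity}
Let $\gamma=1$ and $0<T\le a^2/(2n)$, so that $a>0$. Differentiation shows that
$$
u(t,x)=\mu^{n/4}(\sinh\sigma)^{-n/2}\exp\bigl(-\tfrac12\mu|x|^2\coth\sigma\bigr),
\qquad\sigma=1+2\mu t,
$$
solves $u_t+H_\mu u=0$. We have
$\|u(t)\|^2=\pi^{n/2}(\sinh\sigma\cosh\sigma)^{-n/2}\ge e^{-n\sigma}$, so
$\|u(T)\|^2\ge e^{-n-\mu a^2}$. Put $z=\mu e^{-2\sigma}$. Since
$\coth\sigma\ge1+2e^{-2\sigma}$ and $\sinh\sigma\ge e^\sigma/4$,
$$
u(t,x)^2\le4^nz^{n/2}e^{-2a^2z}e^{-\mu|x|^2}\le Ce^{-\mu|x|^2}
\qquad\text{for }|x|\ge a,
$$
with $C=C(n,a)$. Up to a null set, $E_1\subset\{|x|>a\}$. So \eqref{obsmu} would give
$$
e^{-n}\le C\,C_{\rm obs}T\int_{|x|>a}e^{-\mu(|x|^2-a^2)}\,dx.
$$
The integral tends to $0$ as $\mu\to\infty$. By Lemma~\ref{lem:fiber}(a), null
controllability fails.

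\subsection{Sufficiency}
Let $\gamma=1$ and $T>a^2/(2n)$. Choose $b>a$ and $\eps>0$ with
$b^2\le2n(T-\eps)$, and take $N$ as in \eqref{low} for the time $\eps$. Let
$\mu\ge1$. The eigenfunctions of $H_\mu$ are rescaled Hermite functions, with
eigenvalues $(2|\alpha|+n)\mu$. So each $f\in\cE_{N(1+\mu)}(H_\mu)$ equals
$Pe^{-\mu|x|^2/2}$ for a polynomial $P$ of degree at most $N$. The set
$F=E_1\cap\{|x|<b\}$ has positive measure, and all norms on these polynomials are
equivalent. Hence
$$
\|f\|\le\|Pe^{-|x|^2/2}\|\le C\|P\|_F\le Ce^{\mu b^2/2}\|f\|_{E_1},
$$
with $C$ independent of $\mu$. Since $H_\mu\ge n\mu$, inequality \eqref{low} gives
$$
\|e^{-TH_\mu}\phi\|^2\le Ce^{\mu b^2-2n\mu(T-\eps)}
\int_0^\eps\|e^{-tH_\mu}\phi\|_{E_1}^2\,dt.
$$
The exponent is nonpositive. This proves \eqref{obsmu} uniformly for $\mu\ge1$,
and with it Theorem~\ref{thm:crit}.

\section{Proof of Theorem \ref{thm:strong}}\label{sec5}

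Now $n=1$ and $\gamma>1$. Fix $T>0$, and put $r=\mu^{-1/(1+\gamma)}$ and
$\tau=T/r^2$. By \eqref{scal}, inequality \eqref{obsmu} is equivalent to
\begin{equation}\label{obsr}
\|e^{-\tau H_1}\phi\|^2\le C_{\rm obs}\,r^2\int_0^\tau
\|e^{-tH_1}\phi\|_{r^{-1}E_1}^2\,dt,\qquad\phi\in L^2(\R).
\end{equation}
For a constant $\beta>0$ to be chosen, let
$$
S=(\beta\tau)^{1/(1+\gamma)},\qquad s=rS,\qquad F=r^{-1}E_1\cap(-S,S).
$$
Then
\begin{equation}\label{param}
|F|=2Se^{-D(s)},\qquad s^q\tau=\beta^{2/(\gamma-1)}T^{q/2}.
\end{equation}
As $\mu\to\infty$, both $\tau$ and $S$ tend to infinity, and $s$ decreases
continuously to $0$.

\subsection{Proof of Theorem~\ref{thm:strong}(i)}
As in \cite{BCG14,HWY26}, we test with the ground state. Take
$\beta=3\nu_1/c_1$, with $c_1$ from \eqref{decay}. For $\phi=\varphi_1$,
\eqref{obsr} and \eqref{decay} give
$$
e^{-2\nu_1\tau}\le C\bigl(|F|+e^{-c_1S^{1+\gamma}}\bigr)
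=C\bigl(2Se^{-D(s)}+e^{-3\nu_1\tau}\bigr),
$$
with $C$ independent of $\mu$. Hence $D(s)\le3\nu_1\tau$ for large $\mu$. By
\eqref{param}, $\ell\le3\nu_1\beta^{2/(\gamma-1)}T^{q/2}$.

\subsection{Proof of Theorem~\ref{thm:strong}(ii)}
We use the moment method of Fattorini and Russell \cite{FR74}. It was applied to
observation at a point by Dolecki \cite{Do73}, and to Grushin equations in
\cite{ABM21}. The only input is the following bound. If $0<\nu_1<\nu_2<\cdots$
satisfy $\inf_j(\nu_{j+1}-\nu_j)>0$ and $\sum_j1/\nu_j<\infty$, then there is $C$
such that, for all finite sums and all $j$,
\begin{equation}\label{muntz}
|b_j|\le Ce^{\nu_j}\Bigl\|\sum_kb_ke^{-\nu_kt}\Bigr\|_{L^2(0,1)}.
\end{equation}
Indeed, under these conditions the exponentials have a biorthogonal family in
$L^2(0,1)$ with norms $O(e^{\eps\nu_j})$ for every $\eps>0$; see \cite{FR74} and
\cite[Theorem 1.2]{ABGT11}.

\subsubsection{Single eigenfunctions}

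\begin{lemma}\label{lem:ode}
The eigenvalues of $H_1$ satisfy the hypotheses of \eqref{muntz}. Moreover, there
is $c=c(\gamma)>0$ such that, if $S\ge1$ and $F\subset(-S,S)$ has measure
$2\delta S>0$, then
$$
\|\varphi_j\|_F\ge c\,\delta^{3/2}\exp(-2\nu_j-4S^{1+\gamma})
\qquad\text{for all }j.
$$
\end{lemma}

\begin{proof}
Write $V=|x|^{2\gamma}$, and let $(\varphi,\nu)=(\varphi_j,\nu_j)$.

\emph{Step 1. Size at the origin.} The function
$Z=\varphi'^2+(\nu-V)\varphi^2$ has derivative $-V'\varphi^2$, so it is largest at
$0$. The virial identity $\int\varphi'^2=\gamma\int V\varphi^2$ gives
$\int(\nu-V)\varphi^2=\gamma\nu/(1+\gamma)\ge\nu/2$. The integrand is at most
$Z(0)$, and it is nonpositive for $|x|\ge\nu^{1/(2\gamma)}$. Therefore
\begin{equation}\label{origin}
Z(0)=\varphi'(0)^2+\nu\varphi(0)^2\ge\tfrac14\nu^{1-1/(2\gamma)}.
\end{equation}

\emph{Step 2. Gaps.} By Sturm's oscillation theorem \cite{BS91}, the $\nu_j$ are
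simple and the $\varphi_j$ are alternately even and odd. The Wronskian of
$\varphi_j$ and $\varphi_{j+1}$ has derivative
$(\nu_j-\nu_{j+1})\varphi_j\varphi_{j+1}$. Integrate this over $(0,\infty)$, and
use the Cauchy--Schwarz inequality, parity and \eqref{origin}:
$$
\nu_{j+1}-\nu_j\ge|\varphi_j\varphi_{j+1}'-\varphi_j'\varphi_{j+1}|(0)
\ge\tfrac14\nu_j^{1/2}\nu_{j+1}^{-1/(2\gamma)}.
$$
If $\nu_{j+1}\le2\nu_j$, this gives $\nu_{j+1}-\nu_j\ge c\nu_j^{p}$ with
$p=\frac12-\frac1{2\gamma}\in(0,1)$. Otherwise the same bound is clear. So the
gaps are bounded below and $\nu_j\ge cj$. Inserting this into the gap bound gives
$\nu_j\ge cj^{1+p}$, so $\sum_j1/\nu_j<\infty$.

\emph{Step 3. Small values.} Let $K=\sqrt\nu+S^\gamma\ge1$, so that
$|\nu-V|\le K^2$ on $(-S,S)$. Introduce Pr\"ufer variables by
$K\varphi=\rho\sin\vartheta$ and $\varphi'=\rho\cos\vartheta$, with $\rho>0$. Then
$$
\frac{\rho'}\rho=\Bigl(K-\frac{\nu-V}K\Bigr)\sin\vartheta\cos\vartheta,\qquad
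\vartheta'=K\cos^2\vartheta+\frac{\nu-V}K\sin^2\vartheta .
$$
On $(-S,S)$ we thus have $|\rho'|\le K\rho$ and
$K(1-2\sin^2\vartheta)\le\vartheta'\le K$. Since $\rho(0)^2\ge Z(0)\ge c$, it
follows that $\rho\ge ce^{-KS}$ there.

Let $\eps=\delta/54$, and cut $(-S,S)$ into at most $9KS$ intervals of length at
most $1/(4K)$. Suppose that $|\sin\vartheta|\le\eps$ somewhere in one of them.
Then $|\sin\vartheta|\le1/2$ on all of it, and hence $|(\sin\vartheta)'|\ge K/3$.
So $\{|\sin\vartheta|\le\eps\}$ has measure at most $6\eps/K$ in each interval,
and at most $\delta S=|F|/2$ in total. On the rest of $F$ we have
$|\varphi|\ge c\eps K^{-1}e^{-KS}\ge c\delta e^{-2KS}$. Since $S\ge1$ and
$KS\le\nu+2S^{1+\gamma}$, the lemma follows.
\end{proof}

\subsubsection{Uniform observability}
Take $\beta=\nu_1/16$ and $c_\gamma=\nu_1\beta^{2/(\gamma-1)}/6$, and assume that
$\ell<c_\gamma T^{q/2}$. By \eqref{param}, for large $\mu$ we have
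$D(s)\le\nu_1\tau/6$, as well as $S\ge1$ and $\tau\ge4$. Lemma~\ref{lem:ode},
with $\delta=e^{-D(s)}$, then gives
$$
\|\varphi_j\|_F\ge c\exp(-2\nu_j-\nu_1\tau/2).
$$
Let $\phi=\sum_ka_k\varphi_k$ be a finite sum, and put
$Y^2=\int_0^1\|e^{-tH_1}\phi\|_F^2\,dt$. Apply \eqref{muntz} with
$b_k=a_k\varphi_k(x)$ and take the $L^2$ norm over $x\in F$. This yields
$|a_j|\,\|\varphi_j\|_F\le Ce^{\nu_j}Y$. Consequently
$$
\|e^{-\tau H_1}\phi\|\le\sum_j|a_j|e^{-\nu_j\tau}
\le Ce^{\nu_1\tau/2}e^{(4-\tau)\nu_1}\,Y\sum_je^{-\nu_j}\le Ce^{-\nu_1\tau/2}Y.
$$
Since $e^{-\nu_1\tau}\le r^2/(\nu_1T)$ and finite sums are dense, \eqref{obsr}
holds uniformly for large $\mu$. Bounded $\mu$ are covered by \eqref{low}.
Lemma~\ref{lem:fiber}(a) now gives null controllability in time $T$, and
Theorem~\ref{thm:strong} is proved.

\end{document}
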